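# Doubling measures by normalising from fine to coarse scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that every nonempty complete doubling metric space carries a doubling measure. We start with counting measure on a fine net and normalise it at each larger scale in turn, by multiplying it by a sum of tent functions. Each multiplier is slowly varying at all smaller scales, so doubling follows by summing a geometric series. The proof uses no cubes, trees, nested nets or transfer of mass, and it treats bounded and unbounded spaces together. The same construction also gives the known results on optimal exponents and on small packing dimension.

## 1. Introduction

Write $B(x,r)$ for the closed ball in a metric space $(X,d)$. The space is *doubling* if there is $N_0$ such that every ball $B(x,2r)$ can be covered by $N_0$ balls of radius $r$. A Borel measure $\mu$ is *doubling* if there is $C$ such that
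$$0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty\qquad(x\in X,\ r>0).$$
If a Borel regular outer measure is wanted, extend $\mu$ by $\mu(A)=\inf\{\mu(E):E\supset A\text{ Borel}\}$.

**Theorem 1.** *Every nonempty complete doubling metric space carries a doubling measure.*

This is the main theorem (Theorem 3.1) of Käenmäki, Rajala and Suomala [KRS].

### Previous proofs

Vol'berg and Konyagin [VK] proved Theorem 1 for compact spaces, by passing mass to successively finer nets and repeatedly rebalancing it between neighbours. Wu [W] gave a simpler and more direct construction in the compact case; see also [H, Chapter 13]. Luukkainen and Saksman [LS] deduced the complete case from the compact case by a limiting argument.

The proof in [KRS] treats complete spaces directly. It constructs nested cubes, defines a measure on the associated code space, and projects it to $X$. It then shows by a porosity argument that cube boundaries are null, and compares nearby cubes through their last common ancestor.

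The proofs in [KRS] and in [W] (with [LS]) are the simplest that I know of. Later constructions, such as [KL] and the recent [B], also distribute mass down a system of cubes.

### What is new

All these constructions run from coarse scales to fine ones. Their common difficulty is that two nearby points may inherit their mass from different ancestors for arbitrarily many generations. The rule for distributing mass must be designed so that the discrepancy does not accumulate.

We run from fine scales to coarse ones, and multiply the measure instead of moving it. Then no point has an ancestor, and this difficulty does not arise. Each step produces a sum of probability measures, one near each net point, so the bounds at the new scale hold automatically and with the same constants. The scales are the powers of $2$, the nets are unrelated to one another, and there is no small parameter or case distinction.

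Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are not needed for it. They show that the method also yields the standard strengthenings:

- the almost optimal exponents of [VK], [LS] and Bylund and Gudayol [BG];
- the small packing dimension of [KRS, Theorem 4.1], which improved Wu's result for Hausdorff dimension.

The theorems are known; the construction is, to my knowledge, new. It neither uses nor produces the cubes of [KRS].

Some ingredients are classical. Tent functions on nets are the usual tool for Lipschitz partitions of unity. Products of slowly varying factors are familiar from Riesz products; Ojala [O], for example, uses such products to modify a given Ahlfors regular measure. The normalised weak limit is as in [LS].

### The only result quoted

We use weak compactness of measures [AFP, §1.4]. Suppose that closed balls in $X$ are compact, and that $\mu_n$ are Borel measures with $\sup_n\mu_n(B)<\infty$ for each ball $B$. Then a subsequence converges, against compactly supported continuous functions, to a Borel measure $\mu$ that is finite on balls. Along this subsequence,
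$$\limsup_n\mu_n(B(x,r))\le\mu(B(x,r))\le\liminf_n\mu_n(B(x,R))\qquad(0<r<R).\tag{W}$$

## 2. Proof of Theorem 1

For each $k\in\mathbb Z$ choose a maximal set $S_k\subset X$ whose points have mutual distances at least $2^k$. Every point of $X$ is within $2^k$ of a point of $S_k$. Since $X$ is doubling, every ball of radius $19\cdot2^k$ contains at most $N=N_0^6$ points of $S_k$.

Call a measure $\nu$ **$k$-even** if $\nu=\sum_{z\in S_k}P_z$, where each $P_z$ is a Borel probability measure concentrated on $B(z,3\cdot 2^k)$. For such a measure,
$$1\le\nu(B(x,4\cdot2^k))\le\nu(B(x,16\cdot2^k))\le N\qquad(x\in X),\tag{1}$$
because the smaller ball contains one of the balls $B(z,3\cdot2^k)$ and the larger meets at most $N$ of them.

**Step 1: one scale.** *If $\nu$ is $(k-1)$-even, there is a function $h>0$ such that $h\nu$ is $k$-even and $\log h$ is $2N^22^{-k}$-Lipschitz.*

For $z\in S_k$ put
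$$\tau_z(x)=\Bigl(1-\frac{d(x,z)}{3\cdot2^k}\Bigr)_+,\qquad m_z=\int\tau_z\,d\nu,\qquad\text{and let}\qquad h=\sum_{z\in S_k}\frac{\tau_z}{m_z}.$$
The tent $\tau_z$ is at least $1/3$ on $B(z,4\cdot2^{k-1})$ and vanishes outside $B(z,6\cdot 2^{k-1})$. So $1/3\le m_z\le N$ by (1). The measure $h\nu$ is $k$-even by definition, with $P_z=\tau_z\nu/m_z$.

At every point some tent is at least $2/3$, so $h\ge1/(2N)$. Each term $\tau_z/m_z$ is nonnegative and $2^{-k}$-Lipschitz, and at most $N$ terms are nonzero at any point $x$. Hence $h(x)-h(y)\le N2^{-k}d(x,y)$, and
$$\log\frac{h(x)}{h(y)}\le\frac{h(x)-h(y)}{h(y)}\le2N^22^{-k}d(x,y).$$

**Step 2: finitely many scales.** Fix $n\ge2$. Counting measure on $S_{-n}$ is $(-n)$-even; call it $\nu_{-n}$. Step 1 gives $k$-even measures $\nu_k=h_k\nu_{k-1}$ for $k=-n+1,\dots,n$. For every $k$ with $|k|\le n$,
$$\nu_n=H_k\nu_k,\qquad\text{where } H_k=h_{k+1}\cdots h_n,$$
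and $\log H_k$ has Lipschitz constant at most $2N^2\sum_{i>k}2^{-i}=2N^22^{-k}$. Therefore (1), applied to $\nu_k$, gives
$$e^{-8N^2}H_k(x)\le\nu_n(B(x,4\cdot2^k))\le\nu_n(B(x,16\cdot2^k))\le Ne^{32N^2}H_k(x).$$
Put $D=Ne^{40N^2}$. Choosing $k$ with $4\cdot2^k\le r\le8\cdot2^k$, we obtain
$$0<\nu_n(B(x,2r))\le D\,\nu_n(B(x,r))<\infty\qquad(x\in X,\ \ 4\cdot2^{-n}\le r\le8\cdot2^n).\tag{2}$$

**Step 3: the limit.** Fix $o\in X$ and let $\mu_n=\nu_n/\nu_n(B(o,1))$, where Step 2 is carried out afresh for each $n$. By (2), $\mu_n(B(o,2^j))\le D^j$ whenever $0\le j\le n$. Closed balls are complete and totally bounded, hence compact. So a subsequence has a limit $\mu$ that is finite on balls and satisfies (W). For all $x\in X$ and $r>0$,
$$\mu(B(x,2r))\le\liminf_n\mu_n(B(x,4r))\le D^2\limsup_n\mu_n(B(x,r))\le D^2\mu(B(x,r)).$$
Finally, $\mu(B(o,1))\ge1$ by (W), so iterating this inequality shows that no ball is null. ∎

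## 3. A product formula

For the refinements we replace the scale ratio $2$ by any $b\ge2$, and raise the tents to a power $p\ge1$. Throughout, $X$ is nonempty, complete and doubling.

From now on $S_k$ is a maximal $b^k$-separated set, and "$k$-even" is defined with $b^k$ in place of $2^k$. Then (1) holds with $b^k$ in place of $2^k$ and with the same $N$. For $z\in S_k$ put
$$\tau_{k,z}(x)=\Bigl(1-\frac{d(x,z)}{3b^k}\Bigr)_+ .$$
Let $\alpha,\beta>0$ be constants such that
$$\alpha\le\int\tau_{k,z}^{\,p}\,d\nu\le\beta\qquad\text{for all }k\in\mathbb Z,\ z\in S_k\text{ and }(k-1)\text{-even }\nu.\tag{3}$$
By (1) we may take $\alpha=(1-\frac4{3b})^p$. A finite $\beta$ exists because $X$ is doubling. Set
$$\lambda=\frac pb\Bigl(\frac{2N\beta}{\alpha}\Bigr)^{1/p},\qquad K=Ne^{20\lambda}.$$

**Proposition 2.** *There are a doubling measure $\mu$ and numbers $m_{k,z}$, each a limit of integrals $\int\tau_{k,z}^{\,p}\,d\nu$ against $(k-1)$-even measures $\nu$, with the following property. If $h_k=\sum_{z\in S_k}\tau_{k,z}^{\,p}/m_{k,z}$, then*
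$$K^{-1}\prod_{i=j+1}^kh_i(x)\le\frac{\mu(B(x,ub^j))}{\mu(B(x,vb^k))}\le K\prod_{i=j+1}^kh_i(x)\tag{4}$$
*for all $x\in X$, all integers $j\le k$ and all $u,v\in[4,5]$.*

*Proof.* Fix $n\ge 2$ and start from counting measure $\nu_{-n}$ on $S_{-n}$. For $-n<k\le n$ define
$$m^{(n)}_{k,z}=\int\tau_{k,z}^{\,p}\,d\nu_{k-1},\qquad h_k^{(n)}=\sum_{z\in S_k}\frac{\tau_{k,z}^{\,p}}{m^{(n)}_{k,z}},\qquad\nu_k=h^{(n)}_k\nu_{k-1}.$$
As before, $\nu_k$ is $k$-even.

The number $g(x)=h_k^{(n)}(x)^{1/p}$ is the $\ell^p$ norm of the vector $\bigl((m^{(n)}_{k,z})^{-1/p}\tau_{k,z}(x)\bigr)_{z\in S_k}$. At most $2N$ coordinates are nonzero at $x$ or at $y$, so
$$|g(x)-g(y)|\le\Bigl(\frac{2N}\alpha\Bigr)^{1/p}\frac{d(x,y)}{3b^k}.$$
Also $g\ge\frac23\beta^{-1/p}$. Thus $\log h_k^{(n)}=p\log g$ is $\frac12\lambda b^{1-k}$-Lipschitz. Summing the geometric series, the logarithm of $H_k=h^{(n)}_{k+1}\cdots h^{(n)}_n$ is $\lambda b^{-k}$-Lipschitz. As in Step 2,
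$$e^{-4\lambda}H_k(x)\le\nu_n(B(x,ub^k))\le Ne^{16\lambda}H_k(x)\qquad(4\le u\le16,\ |k|\le n).$$
Dividing two such estimates proves (4) for $\mu_n=\nu_n/\nu_n(B(o,1))$ and the functions $h_i^{(n)}$, whenever $-n\le j\le k\le n$ and $u,v\in[4,16]$.

Since $h_k^{(n)}\ge(2/3)^p/\beta$, the case $j=k-1$, $u=4$, $v=8$ gives a doubling inequality for $\mu_n$ at radii $4b^{-n}\le r\le4b^n$, with a constant independent of $n$. Step 3 now gives a doubling limit $\mu$. Pass to a further subsequence along which each of the countably many sequences $m^{(n)}_{k,z}\in[\alpha,\beta]$ converges, and call the limits $m_{k,z}$. Then $h^{(n)}_k\to h_k$ pointwise. For $u,v\in[4,5]$, (W) gives
$$\mu(B(x,ub^j))\le\liminf_n\mu_n(B(x,16b^j))\le K\,\mu(B(x,vb^k))\prod_{i=j+1}^kh_i(x).$$
The other inequality in (4) follows in the same way, starting from $\mu(B(x,vb^k))\le\liminf_n\mu_n(B(x,16b^k))$. ∎

**Remark (the doubling constant).** The constant in Section 2 is exponential in $N^2$, but Proposition 2 gives a polynomial one. Enlarge $N$ if necessary so that $N\ge3$. Take $b=2$, $p=\log N$, $\alpha=3^{-p}$ and $\beta=N$. Then $\lambda\le3e^2\log N$ and $h_k\ge N^{-2}$. So (4) with $j=k-2$ bounds the doubling constant of $\mu$ by $KN^4$, which is at most an absolute power of $N$.

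## 4. Two refinements

### Almost optimal exponents

**Theorem 3** ([VK], [LS], [BG]). *Let $0\le t\le s$ and $A\ge1$. Assume that:*

1. *for $0<r\le R$, an $r$-separated subset of a ball of radius $R$ has at most $A(R/r)^s$ points;*
2. *for $0<r\le R<\operatorname{diam}X$, at least $A^{-1}(R/r)^t$ balls of radius $r$ are needed to cover a ball of radius $R$.*

*Then for every $\varepsilon>0$ there are a doubling measure $\mu$ and a constant $C$ such that, for all $x\in X$,*
$$C^{-1}\Bigl(\frac Rr\Bigr)^{t-\varepsilon}\le\frac{\mu(B(x,R))}{\mu(B(x,r))}\le C\Bigl(\frac Rr\Bigr)^{s+\varepsilon}.$$
*The upper bound holds for all $0<r\le R$, and the lower bound holds when also $R<\operatorname{diam}X$.*

Assumption 1 holds for every $s$ above the Assouad dimension of $X$, with a suitable $A$. Assumption 2 always holds for $t=0$.

*Proof.* Take $p=1$ and $b\ge4$. Let $z\in S_k$ and let $\nu=\sum_{y\in S_{k-1}}P_y$ be $(k-1)$-even. Only points $y\in B(z,4b^k)$ contribute to $\int\tau_{k,z}\,d\nu$, so this integral is at most $A(4b)^s$.

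Suppose that $b^k<\operatorname{diam}X$. The balls $B(y,b^{k-1})$ with $y\in S_{k-1}\cap B(z,b^k+b^{k-1})$ cover $B(z,b^k)$, so there are at least $b^t/A$ such points $y$. For each of them, $P_y$ is concentrated on $B(z,2b^k)$, where $\tau_{k,z}\ge1/3$. So the integral is at least $b^t/(3A)$.

The numbers $m_{k,z}$ of Proposition 2 inherit both bounds. If $b$ is large enough, it follows that
$$h_k\ge\frac{2}{3A(4b)^s}\ge b^{-s-\varepsilon}\quad\text{for all }k,\qquad h_k\le\frac{3AN}{b^t}\le b^{-t+\varepsilon}\quad\text{if }b^k<\operatorname{diam}X.$$
Now (4) is the claim for $r=4b^j$ and $R=4b^k$. Since $\mu$ is doubling, rounding $r$ and $R$ down to such values changes only the constant. ∎

### Small packing dimension

Here we take $p=b$ large, so that the powers of the tents are sharply peaked.

**Theorem 4** ([KRS, Theorem 4.1]). *For every $\varepsilon>0$ there is a doubling measure $\mu$ on $X$ such that*
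$$\limsup_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}\le\varepsilon\qquad\text{for }\mu\text{-almost every }x.$$
*Moreover, $\mu$ is concentrated on a set of packing dimension at most $\varepsilon$.*

*Proof.* Take $p=b$. For $R\ge1$, the number of points of $S_k$ in a ball of radius $Rb^k$ is bounded by a polynomial in $R$ that depends only on $N_0$. So there is $E=E(N_0)\ge1$ with
$$\sum_{y\in S_k}\exp\Bigl(-\frac{d(x,y)}{6b^k}\Bigr)\le E\qquad(x\in X,\ k\in\mathbb Z).\tag{5}$$
We also have
$$\tau_{k,z}(x)^b\le\exp\Bigl(-\frac{d(x,z)}{3b^{k-1}}\Bigr).\tag{6}$$
For a $(k-1)$-even measure $\sum_y P_y$, (6) gives $\int\tau_{k,z}^{\,b}\,dP_y\le\exp\bigl(1-d(y,z)/(3b^{k-1})\bigr)$. By (5) we may therefore take $\beta=eE$ in (3). Bernoulli's inequality gives $(1-\frac4{3b})^{b/2}\ge\frac13$, so we may take $\alpha=1/9$. Hence $\lambda\le18eNE$, and $K\le K_0$ for a constant $K_0$ independent of $b$.

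Let $\mu$ be the measure of Proposition 2, and write $a_k(z)=\mu(B(z,5b^k))$. Let $y\in S_{k-1}$, and let $z$ be a point of $S_k$ nearest to $y$. Then $B(y,4b^k)\subset B(z,5b^k)$, so (4) and (6) give
$$a_{k-1}(y)\le K_0\,h_k(y)\,a_k(z)\le9NK_0\exp\Bigl(-\frac{d(y,z)}{3b^{k-1}}\Bigr)a_k(z).\tag{7}$$

Fix $R\in\mathbb N$. For $k\le0$ put
$$T_k=S_k\cap B(o,R+2b^k),\qquad\sigma_k=\sum_{z\in T_k}a_k(z)^{1/2}<\infty.$$
If $y\in T_{k-1}$, its nearest points in $S_k$ belong to $T_k$. Taking square roots in (7) and summing with (5), we get
$$\sigma_{k-1}\le G\sigma_k,\qquad G=3E\sqrt{NK_0}.$$
Since $G$ does not depend on $b$, we may choose $b$ at the outset so that $b^{\varepsilon/2}\ge2G$.

Let $W_k$ be the union of the balls $B(z,5b^k)$ with $z\in T_k$ and $a_k(z)<b^{\varepsilon k}$. Then
$$\mu(W_k)\le b^{\varepsilon k/2}\sigma_k\le2^{-|k|}\sigma_0\qquad(k\le0).$$
By the Borel–Cantelli lemma, almost every $x\in B(o,R)$ lies in only finitely many $W_k$. If $x\in B(o,R)\setminus W_k$, take $z\in S_k$ within $b^k$ of $x$. Then $z\in T_k$ and
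$$\mu(B(x,6b^k))\ge a_k(z)\ge b^{\varepsilon k}.\tag{8}$$
As $R$ is arbitrary, this proves the first assertion.

For $k_0\le0$, let $F_{R,k_0}$ be the set of $x\in B(o,R)$ with $\mu(B(x,6b^k))\ge b^{\varepsilon k}$ for all $k\le k_0$. For such $k$, a $13b^k$-separated subset of $F_{R,k_0}$ has at most $\mu(B(o,R+6))\,b^{-\varepsilon k}$ points. So $F_{R,k_0}$ has upper box dimension at most $\varepsilon$. The countable union of these sets has packing dimension at most $\varepsilon$, and it has full measure by (8). ∎
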